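\documentclass[12pt]{article}

\usepackage{amssymb,amsfonts,amsmath}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}

\newcommand{\ep}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\PS}{\mathrm{PerSh}}
\newcommand{\CS}{\mathrm{CSh}}
\newcommand{\RC}{\mathrm{RC}}
\newcommand{\Th}{\mathrm{Thin}}

\begin{document}

\sloppy

\title{Generic periodic shadowing and partial hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be a $C^1$-generic diffeomorphism of a closed manifold with the
shadowing or the periodic shadowing property. We prove that every chain class
of $f$ has a dominated splitting $E^s\oplus E^c\oplus E^u$ with uniformly
hyperbolic (possibly trivial) extremal bundles, where either $\dim E^c\leq 2$,
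or one of $f$, $f^{-1}$ uniformly contracts two-dimensional area in $E^c$. The
dimension of the manifold is arbitrary, and homoclinic tangencies, infinitely
many classes, and classes without periodic points are allowed. This is a
partial result towards a conjecture of Abdenur and D\'{\i}az.
Bibliography: 25 titles.
\end{abstract}

\section{Introduction}

Hyperbolicity implies shadowing (see [1]), and one of the main problems of
shadowing theory is to decide to what extent the converse is true.

The converse holds if shadowing is assumed to be robust or Lipschitz. Each of
these assumptions implies structural stability [2, 3]. For periodic shadowing,
Osipov, Pilyugin, and Tikhomirov [4] proved that each of them is equivalent to
$\Omega$-stability.

The generic problem is open. Abdenur and D\'{\i}az [5] conjectured that
shadowing implies hyperbolicity for a $C^1$-generic diffeomorphism. They proved
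this for tame diffeomorphisms, which have finitely many chain classes. In that
case a nonhyperbolic class contains periodic points of different indices, and
this is incompatible with shadowing.

In general, a generic diffeomorphism may have uncountably many classes without
periodic points, and all the Lyapunov exponents on such a class may vanish [6].
The argument of [5] says nothing about these classes. Bonatti and D\'{\i}az [7]
asked whether a generic nonhyperbolic diffeomorphism always has a robust
heterodimensional cycle. A positive answer would show that generic
diffeomorphisms with shadowing are $\Omega$-stable.

Much is known when homoclinic tangencies are excluded as well as cycles. In
this case Crovisier [8] proved that generic chain classes are partially
hyperbolic with center of dimension at most two, and F.~Yang and J.~Yang [9]
have recently announced that they are hyperbolic. Shinohara [10] has announced
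that hyperbolicity is $C^1$-dense on surfaces. These two announcements, which
we do not use, leave open the case of tangencies in dimension at least three.

The closest earlier work in that case is due to Bonatti, Crovisier, D\'{\i}az,
and Gourmelon. They asked whether uniform contraction of two-dimensional area,
by $f$ or by $f^{-1}$, is the only mechanism that prevents lack of domination
from producing heterodimensional cycles [11, Sections 1.1 and 1.4]. For a
homoclinic class that is far from cycles and has no dominated splitting, they
obtained such contraction at the period, for the saddles homoclinically related
to a given one.

We prove that, for a generic diffeomorphism with shadowing or periodic
shadowing, every chain class is partially hyperbolic in the following sense:
its center has dimension at most two, or area in the center is uniformly
contracted by $f$ or by $f^{-1}$. The estimate holds at all points of the
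class, and the class need not contain a periodic point.

This falls short of the conjecture of Abdenur and D\'{\i}az, which we do not
prove. It shows that a nonhyperbolic class of a counterexample must be of one
of the two types just described.

Shadowing enters the proof twice. It forbids robust cycles, as in [5]. It also
gives periodic orbits that approximate a whole class while having any
prescribed statistics, ergodic or not. If the theorem failed, the perturbation
results of [11--13] would create a robust cycle near such an orbit. The orbit
need not belong to the class, and this is why classes without periodic points
can be treated.

\section{Main results}

Let $M$ be a smooth closed Riemannian manifold of dimension $n$, and let
$\Diff^1(M)$ be the space of its diffeomorphisms with the $C^1$ topology. A
sequence $\{x_j:\ j\in\Z\}$ is a $d$-pseudotrajectory of $f$ if
$\dist(f(x_j),x_{j+1})<d$ for all $j$. A point $x$ $\ep$-shadows it if
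$\dist(f^j(x),x_j)\leq\ep$ for all $j$.
\medskip

{\bf Definition 1. } We write $f\in\CS$ if for any $\ep>0$ there is a $d>0$
such that every periodic $d$-pseudotrajectory is $\ep$-shadowed by some point.
\medskip

If the shadowing point is required to be periodic, we get the set $\PS$ of
[4]. If all $d$-pseudotrajectories are required to be shadowed, we get the set
$\Sh$ of diffeomorphisms with the usual shadowing property. Thus,
$$
\PS\cup\Sh\subset\CS.
$$

A finite piece of a $d$-pseudotrajectory is called a $d$-chain. Two chain
recurrent points belong to the same {\em chain class} if, for every $d>0$, they
are joined by $d$-chains in both directions. Chain classes are compact and
invariant, and the joining chains can be taken inside the class. The index
$\ind p$ of a hyperbolic periodic point $p$ is the dimension of its {\em stable}
manifold. We denote its homoclinic class by $H(p)$.

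An invariant bundle $E$ over a compact invariant set is {\em contracted} if
$\|Df^m|_{E(x)}\|\leq 1/2$ for some $m\geq1$ and all $x$. It is {\em expanded}
if it is contracted for $f^{-1}$. We say that $f$ {\em contracts area} in $E$
if, for some $m\geq1$ and all $x$,
$$
\|\wedge^2Df^m|_{E(x)}\|\leq 1/2.
$$
An invariant splitting $E\oplus F$ into bundles of constant dimension is
{\em $m$-dominated} if
$$
\|Df^m|_{E(x)}\|\cdot\|Df^{-m}|_{F(f^m(x))}\|\leq 1/2
$$
for all $x$, and {\em dominated} if this holds for some $m$. Its index is
$\dim E$. A splitting into several bundles is dominated if every division of it
into an initial and a final part is dominated.
\medskip

{\bf Definition 2. } A chain class $C$ is {\em thin} if there is a dominated
splitting
\begin{equation}
\label{ph}
T_CM=E^s\oplus E^c\oplus E^u
\end{equation}
(trivial bundles are allowed) such that $E^s$ is contracted, $E^u$ is expanded,
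and one of the following conditions holds:

(T1) $\dim E^c\leq 2$;

(T2) $\dim E^c\geq 3$, and $f$ or $f^{-1}$ contracts area in $E^c$.
\medskip

Let $\Th$ be the set of diffeomorphisms all of whose chain classes are thin.
\medskip

{\bf Theorem. } {\em There is a residual set $\Res\subset\Diff^1(M)$ such that
$$
\Res\cap\CS\subset\Th.
$$
Moreover, if a class $C$ of $f\in\Res\cap\CS$ contains no periodic point, then
splitting {\rm(\ref{ph})} can be chosen so that $E^c$ has no nontrivial
dominated splitting.}
\medskip

{\bf Corollary. } {\em Let $n\geq3$, and let $f\in\Res$ have the shadowing or
the periodic shadowing property.

{\rm(a)} Every ergodic measure of $f$ has at most two zero Lyapunov exponents.

{\rm(b)} Every chain class has a neighborhood $U$ such that the indices of the
hyperbolic periodic orbits contained in $U$, for all diffeomorphisms close to
$f$, lie in one set of three consecutive integers. In particular, the closures
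of the sets of sinks and of sources of $f$ are disjoint.

{\rm(c)} There is a compact set $Z$ of Hausdorff dimension less than $2$ such
that every chain class not contained in $Z$ has a dominated splitting
{\rm(\ref{ph})} with $E^s$ contracted, $E^u$ expanded, and
$E^s\oplus E^u\neq0$.}
\medskip

In Sec.~3, we define $\Res$ and derive the two consequences of shadowing that
we need. In Sec.~4, we study bundles of dimension at least three without
domination; this is the main step. In Sec.~5, we prove the theorem and the
corollary.

\section{$\Res\cap\CS\subset\Diff^1(M)\setminus\overline{\RC}$}

Two transitive hyperbolic sets $K$ and $L$ of different indices form a
{\em heterodimensional cycle} if $W^u(K)$ meets $W^s(L)$ and $W^u(L)$ meets
$W^s(K)$. The cycle is {\em robust} if the continuations of $K$ and $L$ form a
cycle for all $C^1$-close diffeomorphisms. Let $\RC$ be the open set of
diffeomorphisms that have a robust cycle.

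We fix a residual set $\Res$, invariant under $f\mapsto f^{-1}$, whose elements
have the following known generic properties.
\medskip

(G1) All periodic points are hyperbolic, and their stable and unstable
manifolds are transverse (the Kupka--Smale theorem).

(G2) The diffeomorphism does not belong to the boundary of $\RC$.

(G3) The chain class of a periodic point $p$ equals $H(p)$, see [14].

(G4) For every ergodic measure $\nu$ there are periodic orbits that converge to
the support of $\nu$ in the Hausdorff metric and whose invariant measures
converge weakly to $\nu$. This is the generic form of Ma\~n\'e's ergodic closing
lemma, see [15].

(G5) Assume that $H(p)$ has a dominated splitting $E\oplus F$ with
$\dim E=\ind p$ and that $E$ is not contracted. Then $H(p)$ contains periodic
orbits of index $\ind p$ whose largest Lyapunov exponent in $E$ is arbitrarily
close to zero, see [16].

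(G6) Assume that $i=\ind p\geq2$, that $H(p)$ has no dominated splitting of
index $i-1$, and that there are periodic orbits homoclinically related to $p$
whose largest negative exponent is arbitrarily close to zero. Then $H(p)$
contains a periodic point of index $i-1$, see [11] and also [17].
\medskip

Properties (G5) and (G6) are used only in the last case of Lemma~7.

From now on, $f\in\Res\cap\CS$. Note that $f^{-1}\in\Res\cap\CS$ as well. All
measures below are invariant probability measures. The idea of the first lemma
is taken from [5].
\medskip

{\bf Lemma 1. } {\em Any two periodic orbits in one chain class of $f$ have the
same index and are homoclinically related. In addition,
$f\notin\overline{\RC}$.}
\medskip

{\em Proof. } Let $p$ and $q$ be periodic points of one class, with orbits
$O_p$ and $O_q$. Take $\ep$ smaller than the size of their local invariant
manifolds, and the corresponding $d$ from Definition~1. Fix $d$-chains from $p$
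to $q$ and from $q$ to $p$.

Consider the periodic $d$-pseudotrajectory that starts at time 0 with the first
chain, makes $m$ turns around $O_q$, follows the second chain, and makes $m$
turns around $O_p$. Let $x_m$ $\ep$-shadow it, and let $x$ be a limit point of
the sequence $x_m$. The negative semi-trajectory of $x$ follows $O_p$, and the
positive one eventually follows $O_q$, within distance $\ep$. Hence
$x\in W^u(O_p)\cap W^s(O_q)$.

By (G1), this intersection is transverse, so $\ind q\geq\ind p$. Exchanging $p$
and $q$, we get the first statement.

The two hyperbolic sets of a cycle lie in one chain class. By the Anosov
closing lemma and the uniform size of local invariant manifolds, this class
contains periodic points of both indices. Thus $f\notin\RC$, and (G2) gives
$f\notin\overline{\RC}$. The lemma is proved.
\medskip

The second lemma uses the classical concatenation of typical trajectories; for
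systems with shadowing, compare [18].
\medskip

{\bf Lemma 2. } {\em Let $C$ be a chain class and let $\mu$ be a measure on
$C$, not necessarily ergodic. There are periodic orbits $O_k$ of $f$ that
converge to $C$ in the Hausdorff metric and whose measures $\mu_k$ converge
weakly to $\mu$.}
\medskip

{\em Proof. } By the ergodic decomposition, it is enough to consider a finite
convex combination $\mu=\sum t_j\nu_j$ of ergodic measures on $C$. Let
$y_j\in C$ be a generic point of $\nu_j$. Fix $\ep>0$ and the corresponding
$d$. By compactness, any two points of $C$ are joined by a $d$-chain in $C$ of
uniformly bounded length.

For large $T$, take the segments of lengths $[t_jT]$ of the trajectories of the
points $y_j$. Join them cyclically by $d$-chains in $C$ that pass through all
points of a finite $\ep$-net of $C$ and have total length bounded independently
of $T$. We get a periodic $d$-pseudotrajectory $\xi$ whose empirical
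distribution tends to $\mu$ as $T\to\infty$.

Let $x$ $\ep$-shadow $\xi$. Since $\xi$ has finitely many shifts, every point
of the closure of the trajectory of $x$ $\ep$-shadows one of them. Take an
ergodic measure $\nu$ on this closure. Its support is at Hausdorff distance at
most $2\ep$ from $C$. By the Birkhoff theorem, for any continuous function
$\varphi$, the integral $\int\varphi\,d\nu$ differs from the average of
$\varphi$ over $\xi$ by at most
$$
\max\{|\varphi(y)-\varphi(z)|:\ \dist(y,z)\leq\ep\}.
$$
It remains to take $\ep$ small, then $T$ large, and to apply (G4) to $\nu$. The
lemma is proved.

\section{Bundles of dimension at least three}

We use the following standard facts on domination (see [19, Appendix~B]).

A compact invariant set $C$ has a unique {\em finest} dominated splitting
\begin{equation}
\label{fin}
T_CM=E_1\oplus\dots\oplus E_t,\qquad t\geq1.
\end{equation}
Its bundles have no nontrivial dominated splitting, and every dominated
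splitting of $T_CM$ is obtained by grouping consecutive bundles $E_j$.

A dominated splitting extends continuously to the maximal invariant set of a
small neighborhood and persists under small perturbations.

For fixed $m$, the property of being $m$-dominated with a given index passes to
the limit when the invariant sets converge in the Hausdorff metric and the
linear maps over them converge uniformly.

By a {\em periodic cocycle} of dimension $c$ and period $\tau$ we mean a
sequence of invertible $c\times c$ matrices $A_1,\dots,A_\tau$. It is bounded
by $N$ if $\|A_j^{\pm1}\|\leq N$ for all $j$. Its exponents
$\chi_1\leq\dots\leq\chi_c$ are the numbers $\tau^{-1}\log|\lambda|$, where
$\lambda$ runs over the eigenvalues of $A_\tau\cdots A_1$. We put
$$
\sigma_j=\chi_1+\dots+\chi_j.
$$

We need three published perturbation results. The first is due to Bochi and
Bonatti [12].
\medskip

{\bf Proposition 1. } {\em For any $c$, $N$, and $\ep>0$ there is an $l$ with
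the following property. Consider a cocycle of dimension $c$ and period at least
$l$ that is bounded by $N$ and has no nontrivial $l$-dominated splitting. Let
$\chi'_1\leq\dots\leq\chi'_c$ be numbers whose partial sums satisfy
$\sigma'_j\geq\sigma_j$ for all $j$ and $\sigma'_c=\sigma_c$. Then some
$\ep$-perturbation of the cocycle has exponents $\chi'_1,\dots,\chi'_c$.}
\medskip

The second is due to Gourmelon [13, Theorem~3.1]; see also [20] and
[11, Lemma~2.1 and Remark~2.2].
\medskip

{\bf Proposition 2. } {\em For any $N$ and $\ep>0$ there is an $l$ with the
following property. Let $\|Dg^{\pm1}\|\leq N$, and let $O$ be a saddle orbit of
$g$ of period greater than $l$ whose splitting into stable and unstable
subspaces is not $l$-dominated. Then there is an $\ep$-perturbation $h$ of $g$
in $\Diff^1(M)$ such that $h=g$ and $Dh=Dg$ on $O$, and the homoclinic class of
$O$ for $h$ contains a point of nontransverse intersection of $W^s(O)$ and
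$W^u(O)$.}
\medskip

The third is [11, Theorem~1].
\medskip

{\bf Proposition 3. } {\em Let $p$ be a saddle of $h$ of index $i\geq2$ with
exponents $\chi_1\leq\dots\leq\chi_n$. Assume that $H(p)$ has no dominated
splitting of index $i$ and none of index $i-1$, and that
$\chi_i+\chi_{i+1}\geq0$. Then $h\in\overline{\RC}$.}
\medskip

The exponents of the orbits in Lemma~2 need not converge to those of $\mu$,
since successive parts of a matrix product may cancel each other. The next
lemma removes such cancellations at a bounded cost. This use of irreducibility
is familiar in the theory of matrix products, compare [21].
\medskip

{\bf Lemma 3. } {\em For any $c\geq3$ and $\delta>0$ there is a $b\in(0,1)$
with the following property. For any linear operators $P,Q$ on $\wedge^2\RR^c$
there are matrices $R,R'\in SL(c,\RR)$, $\delta$-close to the identity, such
that
$$
\|P\,(\wedge^2R)\,Q\|\geq b\|P\|\|Q\|
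$$
and the spectral radius of $(\wedge^2R')P$ is at least $b\|P\|$.}
\medskip

{\em Proof. } Let $G$ be a compact neighborhood of the identity in $SL(c,\RR)$
contained in its $\delta$-neighborhood. A linear functional that vanishes at
$\wedge^2R$ for all $R\in G$ vanishes for all $R\in SL(c,\RR)$, by analyticity.
The representation of $SL(c,\RR)$ on $\wedge^2\RR^c$ is absolutely irreducible.
By Burnside's theorem, the operators $\wedge^2R$, $R\in G$, therefore span the
space of all operators on $\wedge^2\RR^c$.

It follows that the continuous functions
$$
\max_{R\in G}\|P\,(\wedge^2R)\,Q\|
\quad\mbox{and}\quad
\max_{R\in G}|\tr((\wedge^2R)P)|
$$
are positive on the compact set $\|P\|=\|Q\|=1$. Hence they are bounded away
from zero there. The spectral radius of an operator is at least the modulus of
its trace divided by the dimension of the space. The lemma follows by
homogeneity.
\medskip

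In the rest of this section, $E$ is a bundle of dimension $c\geq3$ in the
finest splitting (\ref{fin}) of a chain class $C$. For a measure $\mu$ on $C$,
we put
$$
J(\mu)=\int\log|\det Df|_E|\,d\mu,
$$
$$
a^+(\mu)=\inf_{m\geq1}\frac1m\int\log\|\wedge^2Df^m|_E\|\,d\mu,
$$
$$
a^-(\mu)=-\inf_{m\geq1}\frac1m\int\log\|\wedge^2Df^{-m}|_E\|\,d\mu.
$$
Thus $a^+$ and $a^-$ are the integrated sums of the two largest and of the two
smallest exponents in $E$. Comparing singular values, we see that
\begin{equation}
\label{aJ}
a^-(\mu)\leq\frac2cJ(\mu)\leq a^+(\mu).
\end{equation}

{\bf Lemma 4. } {\em Assume that $C$ is infinite and carries a measure $\mu$
with
\begin{equation}
\label{bad}
a^-(\mu)\leq0\leq J(\mu).
\end{equation}
Then there are periodic orbits $O_k\to C$, with periods tending to infinity,
and perturbations of the cocycles $Df|_E$ over $O_k$, of size tending to zero,
for which
\begin{equation}
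\label{strict}
\sigma_2<0<\sigma_c.
\end{equation}}

{\em Proof. } Take $O_k$ and $\mu_k$ from Lemma~2. The periods tend to infinity
because $C$ is infinite. For large $k$, the bundle $E$ extends to $O_k$. We
identify its fibers with $\RR^c$ by orthonormal bases. Let $N\geq1$ be a bound
for $\|Df^{\pm1}\|$.

Fix a small $\delta>0$. It is enough to construct, for all large $k$, a
perturbation of size $O(\delta)$ that satisfies (\ref{strict}). Take $b$ from
Lemma~3 and an integer $m$ with $|\log b|\leq\delta m$. By (\ref{bad}),
$$
\int\log\|\wedge^2Df^{-m}|_E\|\,d\mu\geq0.
$$
The integrand is continuous, as is the one in the definition of $J$. Hence, for
large $k$,
\begin{equation}
\label{av}
\int\log\|\wedge^2Df^{-m}|_E\|\,d\mu_k\geq-\delta m,\qquad
J(\mu_k)\geq-\delta.
\end{equation}

Write the period of $O_k$ as $\tau=qm+r$, where $0\leq r<m$. For $x\in O_k$,
let $\Pi=Df^\tau|_{E(x)}$. Then
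$$
\Pi^{-1}=P_{q+1}P_q\cdots P_1,
$$
where $P_j=Df^{-m}|_{E(f^{-(j-1)m}(x))}$ for $j\leq q$, and $P_{q+1}$ is the
product of the remaining $r$ matrices. Averaging over $x\in O_k$ and using
(\ref{av}), we find a point $x$ for which
$$
\sum_{j=1}^q\log\|\wedge^2P_j\|\geq-\delta mq\geq-\delta\tau.
$$
We now make three changes in the cocycle.

First, we apply Lemma~3 successively and insert matrices $R_j\in SL(c,\RR)$,
$\delta$-close to the identity, so that the product
$$
\Pi_1^{-1}=P_{q+1}R_qP_q\cdots R_1P_1
$$
satisfies
$$
\log\|\wedge^2\Pi_1^{-1}\|\geq-\delta\tau+q\log b-2m\log N\geq-3\delta\tau.
$$
The last inequality holds for large $k$. Each insertion multiplies one matrix
of the cocycle by $R_j^{-1}$, and the determinant does not change.

Second, we use the singular value decomposition of $\Pi_1$ to find a plane
$V\subset E(x)$ on which $\Pi_1$ multiplies area by at most $e^{3\delta\tau}$.
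Let $V_1,\dots,V_\tau$ be the successive images of $V$ under the new cocycle.
We follow the $j$th matrix by the map that multiplies $V_j$ by $e^{-2\delta}$
and its orthogonal complement by $e^{6\delta/(c-2)}$. This does not change the
planes $V_j$. At every step, area on them gains a factor $e^{-4\delta}$, and
the determinant gains a factor $e^{2\delta}$. By (\ref{av}), the new product
$\Pi_2$ satisfies
$$
\|\wedge^2\Pi_2^{-1}\|\geq e^{\delta\tau},\qquad
|\det\Pi_2|\geq e^{\delta\tau}.
$$

Third, Lemma~3 gives a matrix $R'$ such that, for $\Pi_3^{-1}=R'\Pi_2^{-1}$,
the spectral radius of $\wedge^2\Pi_3^{-1}$ is at least $be^{\delta\tau}$. This
number exceeds 1 for large $k$. The spectral radius in question equals
$e^{-\tau\sigma_2}$, so $\sigma_2<0$. Since $\det R'=1$, we have
$\sigma_c\geq\delta$.

Every matrix of the original cocycle has been multiplied by at most three
factors, each $O(\delta)$-close to the identity. The lemma is proved.
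\medskip

{\bf Lemma 5. } {\em One of the diffeomorphisms $f$, $f^{-1}$ contracts area
in $E$.}
\medskip

{\em Proof. } If $C$ is finite, it is a hyperbolic periodic orbit. Since $E$
has no dominated splitting, its exponents are all equal. They are nonzero, and
the statement follows.

Let $C$ be infinite, and assume that the statement is false. By the uniform
version of the subadditive ergodic theorem [22], there are measures $\nu_1$ and
$\nu_2$ on $C$ with $a^+(\nu_1)\geq0$ and $a^-(\nu_2)\leq0$. We claim that some
measure $\mu$ on $C$ satisfies
$$
a^-(\mu)\leq0\leq a^+(\mu).
$$
By (\ref{aJ}), we can take $\mu=\nu_1$ if $J(\nu_1)\leq0$, and $\mu=\nu_2$ if
$J(\nu_2)\geq0$. In the remaining case, we take the convex combination of
$\nu_1$ and $\nu_2$ for which $J(\mu)=0$.

These two inequalities are preserved when $f$ is replaced by $f^{-1}$, while
$J$ changes sign. Thus we may assume that (\ref{bad}) holds. Take the orbits
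$O_k$ and the perturbed cocycles given by Lemma~4.

For each $k$, inequalities (\ref{strict}) allow us to choose $\alpha>0$ so
small that
$$
\sigma_2\leq-2\alpha\quad\mbox{and}\quad
\beta:=\frac{\sigma_c+2\alpha}{c-2}\geq\alpha.
$$
Consider the list of $c$ numbers
\begin{equation}
\label{list}
-\alpha,\ -\alpha,\ \beta,\ \dots,\ \beta
\end{equation}
and its partial sums $\sigma'_j$. We have
$$
\sigma_1\leq\sigma_2/2\leq\sigma'_1,\qquad
\sigma_2\leq\sigma'_2,\qquad\sigma_c=\sigma'_c.
$$
On the interval $2\leq j\leq c$, the sequence $\sigma_j$ is convex and
$\sigma'_j$ is affine. Hence $\sigma_j\leq\sigma'_j$ for all $j$.

For any fixed $l$, our cocycles have no nontrivial $l$-dominated splitting if
$k$ is large. Otherwise, since $O_k$ converges to the whole of $C$, a passage to
the limit would give a dominated splitting of $E$ over $C$. By Proposition~1,
further perturbations of size tending to zero give cocycles with exponents
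(\ref{list}).

We keep $Df$ unchanged on the other bundles of (\ref{fin}). The angles between
the bundles are bounded away from zero. By Franks' lemma [23], there are
diffeomorphisms $g_k\to f$ that coincide with $f$ on $O_k$ and have the
prescribed derivatives there.

Let $s$ be the total dimension of the bundles that precede $E$ in (\ref{fin}),
and put $i=s+2$. For large $k$, the extension of splitting (\ref{fin}) to $O_k$
is still dominated for $g_k$. Hence the exponents in the preceding bundles are
less than $-\alpha$, and those in the following bundles are greater than
$\beta$. Since $c\geq3$, the orbit $O_k$ is a saddle of $g_k$ of index $i$, and
its exponents in $TM$ satisfy
\begin{equation}
\label{exp}
\chi_{i-1}=\chi_i=-\alpha,\qquad\chi_i+\chi_{i+1}=\beta-\alpha\geq0.
\end{equation}

Since $s<i<s+c$, the class $C$ has no dominated splitting of index $i$. By the
same limit argument, for any fixed $l$ and large $k$, the stable and unstable
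subspaces of $O_k$ for $g_k$ do not form an $l$-dominated splitting.
Proposition~2 gives diffeomorphisms $h_k\to f$ for which (\ref{exp}) still
holds and the homoclinic class of $O_k$ contains a point of homoclinic
tangency.

This homoclinic class has no dominated splitting of index $i$: at the point of
tangency, its two bundles would be the tangent spaces of $W^s(O_k)$ and
$W^u(O_k)$, which are not complementary. It has no dominated splitting of index
$i-1$ because $\chi_{i-1}=\chi_i$.

By Proposition~3, $h_k\in\overline{\RC}$. Hence $f\in\overline{\RC}$, which
contradicts Lemma~1. The lemma is proved.

\section{$\Res\cap\CS\subset\Th$}

It remains to bound the number of bundles in (\ref{fin}) that are neither
contracted nor expanded. In the following lemma, Lemma~2 plays the role that
Liao's selecting lemma plays in [8].
\medskip

{\bf Lemma 6. } {\em Let $T_CM=E\oplus F$ be a nontrivial dominated splitting
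over a chain class $C$. If $E$ is not contracted and $F$ is not expanded, then
$C$ contains a periodic point of index $\dim E$.}
\medskip

{\em Proof. } Extend the splitting to the maximal invariant set $\Lambda$ of a
small compact neighborhood of $C$, and put
$$
\varphi(x)=\log\|Df|_{E(x)}\|,\qquad
\psi(x)=-\log\|Df^{-1}|_{F(f(x))}\|.
$$
In an adapted metric [24], there is a $\gamma>0$ such that
$\varphi+\gamma\leq\psi$ on $\Lambda$.

If $\varphi$ had negative integral for all measures on $C$, its long Birkhoff
averages would be uniformly negative, and $E$ would be contracted. Hence
$\int\varphi\,d\nu_1\geq0$ for some measure $\nu_1$ on $C$. In the same way,
$\int\psi\,d\nu_2\leq0$ for some $\nu_2$, and then
$\int\varphi\,d\nu_2\leq-\gamma$. A convex combination $\mu$ of these measures
satisfies $\int\varphi\,d\mu=-\gamma/2$.

Apply Lemma~2 to $\mu$. For large $k$, the orbit $O_k$ lies in $\Lambda$, and
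the average $\theta_k$ of $\varphi$ over it belongs to
$(-2\gamma/3,-\gamma/3)$. The partial sums of $\varphi-\theta_k$ along $O_k$
form a periodic sequence. Let $p_k\in O_k$ be a point at which this sequence
attains its maximum. Then, for all $m\geq1$,
$$
\sum_{j=0}^{m-1}\varphi(f^j(p_k))\leq m\theta_k\leq-\frac{m\gamma}{3}
$$
and
$$
\sum_{j=1}^{m}\psi(f^{-j}(p_k))\geq
m\gamma+\sum_{j=1}^{m}\varphi(f^{-j}(p_k))\geq
m\gamma+m\theta_k\geq\frac{m\gamma}{3}.
$$

Thus $\ind p_k=\dim E$. For a dominated splitting, these estimates imply that
$p_k$ has local stable and unstable manifolds of size independent of $k$,
tangent to narrow cones around $E$ and $F$ (see, for example, [15]).

We may assume that $p_k\to x\in C$. The points $p_k$ with large $k$ are then
pairwise homoclinically related, so they lie in one chain class. This class is
closed and hence contains $x$. Therefore it is $C$. The lemma is proved.
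\medskip

{\bf Lemma 7. } {\em Every chain class $C$ of $f$ is thin. If $C$ contains no
periodic point, then $E^c$ can be taken to be trivial or a single bundle of the
finest dominated splitting.}
\medskip

{\em Proof. } By domination, the contracted bundles form an initial part of
(\ref{fin}), and the expanded bundles form a final part. Let $E^s$ and $E^u$ be
their sums, and let $E^c$ be the sum of the remaining bundles.

If $E^c$ consists of at most one bundle, then either (T1) holds, or Lemma~5
gives (T2).

Assume that $E^c$ contains two consecutive bundles $E_j$ and $E_{j+1}$. By
Lemma~6, the class $C$ contains a periodic point $p$ of index
$$
i=\dim(E_1\oplus\dots\oplus E_j).
$$
This proves the second statement. By Lemma~1, only one index occurs in $C$, so
there is only one such $j$. Thus $E^c=E_j\oplus E_{j+1}$.

By (G3), $C=H(p)$. The bundle $E_1\oplus\dots\oplus E_j$ is not contracted. By
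(G5) and Lemma~1, there are periodic orbits homoclinically related to $p$ whose
largest negative exponent is arbitrarily close to zero. If $\dim E_j\geq2$,
then $C$ has no dominated splitting of index $i-1$. In this case, (G6) gives a
periodic point of index $i-1$ in $C$, which contradicts Lemma~1.

Hence $\dim E_j=1$. The same argument for $f^{-1}$ shows that $\dim E_{j+1}=1$.
Thus (T1) holds, and the lemma is proved.
\medskip

Lemma~7 completes the proof of the theorem.
\medskip

{\em Proof of the corollary. } (a) An ergodic measure is supported in one chain
class, and its zero exponents belong to $E^c$. In case (T1) there are at most
two of them. In case (T2), the sum of any two exponents in $E^c$ is nonzero, so
there is at most one.

(b) Splitting (\ref{ph}) and the estimates of Definition~2 persist on the
maximal invariant set of a small neighborhood $U$ of $C$, for all
diffeomorphisms close to $f$. Put $s=\dim E^s$ and $c=\dim E^c$. In case (T1),
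the index of a hyperbolic periodic orbit in $U$ lies between $s$ and $s+2$. If
$f$ contracts area in $E^c$, the index is $s+c-1$ or $s+c$. If $f^{-1}$ does,
it is $s$ or $s+1$.

A Hausdorff limit of periodic orbits lies in one chain class. Hence, if a point
were a limit of both sinks and sources, the neighborhood $U$ of its class would
contain orbits of indices $0$ and $n\geq3$. This is impossible.

(c) Let $Z$ be the union of the classes that have no splitting of the required
form. Every class that passes close enough to a class $C$ lies in a prescribed
neighborhood of $C$. The existence of the required splitting passes to
invariant sets in a small neighborhood of $C$. Thus $Z$ is closed in the chain
recurrent set, and so it is compact.

For a class in $Z$, the theorem gives $E^c=TM$, and (T2) holds since $n\geq3$.
Hence $Z$ is covered by finitely many compact invariant sets on each of which
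$f$ or $f^{-1}$ contracts area in $TM$.

On such a set, the two largest singular values $s_1\geq s_2$ of the derivative
of a suitable iterate satisfy $s_1s_2\leq1/2$. Since $s_2$ is bounded away from
zero, $\sup s_1s_2^{1-\kappa}<1$ for some $\kappa>0$. By the theorem of Douady
and Oesterl\'e [25], this inequality implies that the Hausdorff dimension of the
set is at most $2-\kappa$. The corollary is proved.

\section{References}

1. S. Yu. Pilyugin, {\em Shadowing in Dynamical Systems}, Lecture Notes Math.,
vol. 1706, Springer, Berlin, 1999.

2. K. Sakai, {\em Pseudo orbit tracing property and strong transversality of
diffeomorphisms on closed manifolds}, Osaka J. Math., {\bf 31}, 1994, 373--386.

3. S. Yu. Pilyugin and S. B. Tikhomirov, {\em Lipschitz shadowing implies
structural stability}, Nonlinearity, {\bf 23}, 2010, 2509--2515.

4. A. V. Osipov, S. Yu. Pilyugin, and S. B. Tikhomirov, {\em Periodic shadowing
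and $\Omega$-stability}, Regul. Chaotic Dyn., {\bf 15}, 2010, 404--417.

5. F. Abdenur and L. J. D\'{\i}az, {\em Pseudo-orbit shadowing in the $C^1$
topology}, Discrete Contin. Dyn. Syst., {\bf 17}, 2007, 223--245.

6. C. Bonatti and L. J. D\'{\i}az, {\em On maximal transitive sets of generic
diffeomorphisms}, Publ. Math. IH\'ES, {\bf 96}, 2002, 171--197.

7. C. Bonatti and L. J. D\'{\i}az, {\em Robust heterodimensional cycles and
$C^1$-generic dynamics}, J. Inst. Math. Jussieu, {\bf 7}, 2008, 469--525.

8. S. Crovisier, {\em Partial hyperbolicity far from homoclinic bifurcations},
Adv. Math., {\bf 226}, 2011, 673--726.

9. F. Yang and J. Yang, {\em Aperiodic classes, Newhouse phenomenon and the
strong Palis conjecture}, research announcement, arXiv:2612.26711.

10. K. Shinohara, {\em Research announcement: Smale's density conjecture for
closed surfaces}, arXiv:2612.38885.

11. C. Bonatti, S. Crovisier, L. J. D\'{\i}az, and N. Gourmelon, {\em Internal
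perturbations of homoclinic classes: non-domination, cycles, and
self-replication}, Ergod. Theory Dyn. Syst., {\bf 33}, 2013, 739--776
(numbering follows arXiv:1011.2935).

12. J. Bochi and C. Bonatti, {\em Perturbation of the Lyapunov spectra of
periodic orbits}, Proc. London Math. Soc., {\bf 105}, 2012, 1--48.

13. N. Gourmelon, {\em Generation of homoclinic tangencies by
$C^1$-perturbations}, Discrete Contin. Dyn. Syst., {\bf 26}, 2010, 1--42.

14. C. Bonatti and S. Crovisier, {\em R\'ecurrence et g\'en\'ericit\'e},
Invent. Math., {\bf 158}, 2004, 33--104.

15. F. Abdenur, C. Bonatti, and S. Crovisier, {\em Nonuniform hyperbolicity for
$C^1$-generic diffeomorphisms}, Israel J. Math., {\bf 183}, 2011, 1--60.

16. X. Wang, {\em Hyperbolicity versus weak periodic orbits inside homoclinic
classes}, Ergod. Theory Dyn. Syst., {\bf 38}, 2018, 2345--2400.

17. C. Cheng, S. Crovisier, S. Gan, X. Wang, and D. Yang, {\em Hyperbolicity
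versus non-hyperbolic ergodic measures inside homoclinic classes}, Ergod.
Theory Dyn. Syst., {\bf 39}, 2019, 1805--1823.

18. J. Li and P. Oprocha, {\em Properties of invariant measures in dynamical
systems with the shadowing property}, Ergod. Theory Dyn. Syst., {\bf 38}, 2018,
2257--2294.

19. C. Bonatti, L. J. D\'{\i}az, and M. Viana, {\em Dynamics Beyond Uniform
Hyperbolicity}, Springer, Berlin, 2005.

20. J. Buzzi, S. Crovisier, and T. Fisher, {\em Local perturbations of
conservative $C^1$ diffeomorphisms}, Nonlinearity, {\bf 30}, 2017, 3613--3636.

21. H. Abels, G. A. Margulis, and G. A. Soifer, {\em Semigroups containing
proximal linear maps}, Israel J. Math., {\bf 91}, 1995, 1--30.

22. S. J. Schreiber, {\em On growth rates of subadditive functions for
semiflows}, J. Differ. Equat., {\bf 148}, 1998, 334--350.

23. J. Franks, {\em Necessary conditions for stability of diffeomorphisms},
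Trans. Amer. Math. Soc., {\bf 158}, 1971, 301--308.

24. N. Gourmelon, {\em Adapted metrics for dominated splittings}, Ergod. Theory
Dyn. Syst., {\bf 27}, 2007, 1839--1849.

25. A. Douady and J. Oesterl\'e, {\em Dimension de Hausdorff des attracteurs},
C. R. Acad. Sci. Paris S\'er. A, {\bf 290}, 1980, 1135--1138.

\end{document}
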